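# Long-time asymptotics for the short pulse equation with corners

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the long-time behavior, on the whole line, of solitonless solutions of the short pulse (SP) equation whose initial slope is only of bounded variation. The height of the wave obeys the Zakharov–Manakov formula uniformly in $x$. The slope need not decay: the tangent angle converges uniformly to a sum of Painlevé III profiles, one for each corner of the initial graph. Consequently the wave is eventually single valued if all corner angles are below $\pi/2$, and it breaks if one of them exceeds $\pi/2$. For Schwartz data, the error $O(\ln t/t)$ known in sectors is shown to hold for all $x$.

## 1. Introduction

We consider the initial value problem for the SP equation,
$$u_{xt}=u+\tfrac16(u^3)_{xx},\qquad u(x,0)=u_0(x),\qquad x\in\mathbb R,\ t>0, \tag{1.1}$$
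with $u$ real. Schäfer and Wayne [15] derived it as a model for ultra-short optical pulses. It has a Lax pair and is linked to the sine-Gordon equation by a hodograph transformation [14]. Small $H^2$ solutions are global [13], while large ones may break [10].

Xu [16] obtained the long-time asymptotics for solitonless Schwartz data in the sectors $|x|>\varepsilon t$, with error $O(\ln t/t)$. Boutet de Monvel, Shepelsky and Zielinski [2] developed a Riemann–Hilbert approach which includes solitons. Yang and Fan [17] proved soliton resolution in space-time cones, assuming that the reflection coefficient lies in a weighted Sobolev space. Asymptotics uniform in $x$ are known for small smooth data. Okamoto [12], improving on [7], treats $H^s\cap\dot H^{-1}$ with $s>4$ and $xu_0'\in L^2$, and obtains an error $O(t^{-1/2-\kappa})$ with $\kappa<1/4$.

All these results exclude data with a corner, and the large data results omit the region $x=o(t)$. Our purpose is to remove both restrictions.

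**Assumption 1.1.**

1. $u_0$ is Lipschitz, $u_0(\pm\infty)=0$, and $u_0'$ has bounded variation with $\int(1+x^2)\,|du_0'|<\infty$.
2. The function $a(k)$ of Section 2 satisfies $\inf_{\operatorname{Im}k\ge0}|a(k)|>0$.

For Schwartz data, the second condition says that $a$ has no zeros, as in [16]. We do not require smallness or $\int u_0\,dx=0$.

Parametrize the graph of $u_0$ by the arclength
$$y=x-\int_x^\infty\Big(\sqrt{1+u_0'^2}-1\Big)dx'.$$
Let $\theta_0(y)=\arctan u_0'$ be the tangent angle, taken right-continuous, and put $\mu=|d\theta_0|$. The *corners* are the jump points $y_j$ of $\theta_0$, and their *angles* are
$$\beta_j=\theta_0(y_j-)-\theta_0(y_j).$$
The corners may be infinite in number, and even dense. We have $\sum|\beta_j|\le\|\mu\|$ and $\beta_*:=\max|\beta_j|<\pi$, with $\beta_*=0$ if there are no corners.

In these variables (1.1) describes the motion of a curve $y\mapsto(x,u)$:
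$$x_y=\cos\theta,\qquad u_y=\sin\theta,\qquad \theta_t=u,\qquad x_t=-\tfrac12u^2. \tag{1.2}$$
Theorem 3.2 provides the global solution of (1.2). Whenever $\sup|\theta|<\pi/2$, the curve is the graph of a weak solution of (1.1), and $u_x=\tan\theta$.

The analysis differs from the usual steepest descent method [3] in two respects.

1. A corner prevents the reflection coefficient $r(k)$ from decaying as $k\to\infty$. We therefore normalize the Riemann–Hilbert problem at $k=0$, and replace small norm arguments by an a priori bound.
2. For bounded $x$, the oscillation of $r$ competes with that of the phase, and each corner has its own stationary points. We use a parametrix that evaluates the *initial* eigenfunctions at a point depending on $k$.

To state the results, put $\nu(k)=\frac1{2\pi}\ln(1+|r(k)|^2)$ and
$$\chi(\kappa)=2\kappa\int_\kappa^\infty\frac{\nu(\xi)-\nu(\kappa)}{\xi^2-\kappa^2}\,d\xi,\qquad \Delta(\kappa)=2\int_\kappa^\infty\frac{\nu(\xi)}{\xi^2}\,d\xi,$$
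$$\phi(\kappa)=\frac\pi4-\arg r(\kappa)+\arg\Gamma(i\nu(\kappa))-2\chi(\kappa)+2\kappa\Delta(\kappa).$$
Let $u_{\rm as}=0$ for $x\ge0$. For $x<0$ let $\kappa_0=\sqrt{t/(4|x|)}$ and
$$u_{\rm as}(x,t)=2\sqrt{\frac{\nu(\kappa_0)}{\kappa_0t}}\,\sin\Big\{\frac t{\kappa_0}-\nu(\kappa_0)\ln\frac{4t}{\kappa_0}+\phi(\kappa_0)\Big\}.$$
When $r$ decays, an integration by parts in $\chi$ gives the form used in [16], where $\nu$ has the opposite sign.

**Theorem 1.2.** *Under Assumption 1.1, for all large $t$, every point $(x,u)$ of the curve with $x\le-1$ satisfies*
$$|u-u_{\rm as}(x,t)|\le C\,\frac{\ln(2+|x|^3/t)}{\sqrt{t|x|}}. \tag{1.3}$$
*Moreover, the supremum of $|u-u_{\rm as}(x,t)|$ over the whole curve is*

* *(a) $o(t^{-1/2})$ in all cases;*
* *(b) $O(t^{-2/3}(\ln t)^{1/3})$ if there are finitely many corners and $u_0''$ is bounded between them;*
* *(c) $O(t^{-1}\ln t)$ if $u_0$ is a Schwartz function.*

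Let $\Theta_\beta$ be the solution, regular at $0$, of
$$(\xi\Theta')'+\sin\Theta=0,\qquad\Theta(0)=\beta. \tag{1.4}$$
This is the sine-Gordon form of the third Painlevé equation.

**Theorem 1.3.** *Under Assumption 1.1,*
$$\lim_{t\to\infty}\ \sup_{y\in\mathbb R}\Big|\theta(y,t)-\sum_{j:\ y_j>y}\Theta_{\beta_j}\big(t(y_j-y)\big)\Big|=0 .$$

**Corollary 1.4.** *As $t\to\infty$, $\sup_y|\theta(y,t)|\to\beta_*$.*

* *If $\beta_*<\pi/2$, the curve is a Lipschitz graph for all large $t$, and $\|u_x(\cdot,t)\|_\infty\to\tan\beta_*$.*
* *If $\beta_*>\pi/2$, the wave breaks, and the curve overhangs for all large $t$.*

*For every $\beta\in(0,\pi)$ there are data satisfying Assumption 1.1 with $\beta_*=\beta$.*

**Remark 1.5.** Painlevé III layers are known for stimulated Raman scattering [6] and for the sharp-line Maxwell–Bloch system, whose real reduction is the sine-Gordon equation. The closest rigorous result is that of Li and Miller [9], in which a smooth pulse creates one layer at the boundary of the medium. Here any number of layers arise in the interior, and each is crossed by the radiation from the data on its right.

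**Remark 1.6.** As in [16], solitons are excluded, so our theorems do not contain the soliton results of [2, 17]. We do not decide whether the wave breaks when $\beta_*=\pi/2$, and we do not claim that the rates in (b) and (c) are optimal.

**Organization of the paper.** Section 2 contains the spectral analysis at $k=0$ and $k=\infty$. Section 3 solves the Riemann–Hilbert problem and proves a comparison lemma. Section 4 treats the region of the corners. Theorem 1.2 is proved in Section 5, and Theorem 1.3 in Section 6. The appendices deal with uniqueness and with an example.

## 2. Spectral analysis

Implicit constants depend only on $u_0$ unless stated otherwise. We write $\sigma_j$ for the Pauli matrices, $J=-i\sigma_2$, and $\hat\sigma_3=[\sigma_3,\cdot\,]$. In the variables $(y,t)$, the Lax pair of [14] is
$$\Psi_y=ik\,e^{\theta J}\sigma_3\Psi,\qquad \Psi_t=\Big(\frac{\sigma_3}{4ik}+\frac u2J\Big)\Psi. \tag{2.1}$$
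In this section $t=0$.

### 2.1. For $k=0$

Define the Jost solutions $\Psi^\pm=X^\pm e^{iky\sigma_3}$ by
$$X^\pm(y,k)=I+ik\int_{\pm\infty}^ye^{ik(y-s)\hat\sigma_3}\big[(e^{\theta_0(s)J}-I)\sigma_3X^\pm(s,k)\big]\,ds .$$
The columns $X^+e_1$ and $X^-e_2$ extend analytically to $\operatorname{Im}k>0$, and the other two to $\operatorname{Im}k<0$.

Assumption 1.1 gives $\int(1+|y|)|\theta_0|\,dy<\infty$ and $\int\sin\theta_0\,dy=0$. Hence $X^\pm=I+O(k)$ as $k\to0$, uniformly in $y$. For fixed $y$, with $c_0=\int(1-\cos\theta_0)\,dy$,
$$\begin{aligned}X^+&=I+ik\big((x-y)\sigma_3+u_0\sigma_1\big)+O(k^2),\\ X^-&=I+ik\big((x-y-c_0)\sigma_3+u_0\sigma_1\big)+O(k^2).\end{aligned} \tag{2.2}$$

### 2.2. For $k=\infty$

Put $m^\pm=e^{-\theta_0J/2}X^\pm$. Both matrices satisfy
$$dm=ik[\sigma_3,m]\,dy-\tfrac12Jm\,d\theta_0\ \text{ off the corners},\qquad m(y_j)=e^{\beta_jJ/2}m(y_j-). \tag{2.3}$$
Let $dQ_\pm=-\frac12J\,d\theta_0$ off the corners, and give $Q_\pm$ the mass $\pm(I-e^{\mp\beta_jJ/2})$ at $y_j$. Then $\|dQ_\pm\|\le\mu/2$, and
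$$\begin{aligned}m^+(y)&=I-\int_{(y,\infty)}e^{ik(y-s)\hat\sigma_3}\big[dQ_+(s)\,m^+(s)\big],\\ m^-(y)&=I+\int_{(-\infty,y]}e^{ik(y-s)\hat\sigma_3}\big[dQ_-(s)\,m^-(s-)\big].\end{aligned} \tag{2.4}$$
The Neumann series involve strictly ordered points. So the $n$-th term of each column is at most $(\|\mu\|/2)^n/n!$ in the corresponding closed half-plane.

### 2.3. The scattering matrix

For real $k$,
$$\Psi^-=\Psi^+S,\qquad S=\begin{pmatrix}\bar a&b\\-\bar b&a\end{pmatrix},\qquad \det S=1,\qquad S(-k)=\overline{S(k)}.$$
The function $a=\det(m^+e_1,m^-e_2)$ is analytic in the upper half-plane. Set $r=b/a$ and
$$m(y,k)=\begin{cases}\big(m^+e_1,\ m^-e_2/a(k)\big),&\operatorname{Im}k>0,\\[2pt] \big(m^-e_1/\overline{a(\bar k)},\ m^+e_2\big),&\operatorname{Im}k<0.\end{cases}$$

**Proposition 2.1.** *The following hold.*

* *(i) $r\in C^2(\mathbb R)$, the function $h=|r|+|r'|+|r''|$ is bounded, $r(0)=r'(0)=0$, and $r(-k)=\overline{r(k)}$.*
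* *(ii) $m$ is bounded, satisfies (2.3), and $m_{11}(+\infty,k)=1$.*
* *(iii) With $s^+=s$ and $s^-=s-$, for $\pm\operatorname{Im}k>0$,*
$$|m_{21}(s^\pm,k)|\lesssim\int_{\pm(s'-s)>0}e^{-2|\operatorname{Im}k||s-s'|}\,d\mu(s'). \tag{2.5}$$
* *(iv) $e^{\theta_0J/2}m=I+O(k)$ uniformly in $y$, and it has the expansion of $X^+$ in (2.2).*

*Proof.* The matrix $S$ is the limit of $e^{-iky\hat\sigma_3}m^-$ as $y\to+\infty$. In its Neumann series, each $k$-derivative produces a factor of size at most $2(|s_1|+\dots+|s_n|)$. Since $\mu$ has a second moment, $S,S',S''$ are bounded and continuous. By (2.2), $a=1+ikc_0+O(k^2)$ and $b=O(k^2)$. With $\inf|a|>0$, this gives (i) and (iv). Statements (ii) and (iii) follow from (2.4). ∎

The series also gives $|a-1|\le e^{\|\mu\|/2}-1$, so the spectral assumption holds whenever $\|\mu\|<2\ln2$.

## 3. The Riemann–Hilbert problem

### 3.1. Solvability and an a priori bound

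Put
$$\varphi(k)=ky-\frac t{4k},\qquad V=\begin{pmatrix}1&re^{2i\varphi}\\ \bar re^{-2i\varphi}&1+|r|^2\end{pmatrix}.$$
We seek $M(y,t,k)$, analytic off $\mathbb R$, with $M_+=M_-V$ almost everywhere. We require $M-I$ to lie in the Hardy spaces $H^2$ of both half-planes as a function of $\lambda=-1/(4k)$. This normalizes $M$ at $k=0$.

We say that $f=o(k)$ *in mean* if $\varepsilon^{-3}\iint_{|k|<\varepsilon}|f|\to0$ as $\varepsilon\to0$.

**Proposition 3.1.** *The problem has a unique solution. It satisfies $\det M=1$ and*
$$\|M(y,t,k)\|^2\le2+\sup|r|^2. \tag{3.1}$$
*Furthermore $M=I+kM_1+o(k)$ in mean, where*
$$M_1=\frac1{2\pi i}\int M_-(V-I)\,\frac{dk}{k^2}=:i\big((x-y)\sigma_3+u\sigma_1\big), \tag{3.2}$$
*and $x-y$ and $u$ are real and bounded.*

*The same holds for any bounded $\tilde r=O(k^2)$ with the symmetry of $r$, and $|M_1-\tilde M_1|\lesssim\int|r-\tilde r|\,k^{-2}dk$. A bound of this form also holds for $M(k)-\tilde M(k)$ at each fixed nonreal $k$.*

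*Proof.* We use the positivity argument of [18]. In the variable $\lambda$ we have $V-I\in L^1\cap L^\infty$, and $V$ is Hermitian and uniformly positive. Let $C_-$ be the orthogonal projection onto $H^2_-$. With $M_-=I+f$, the problem reads $C_-(fV)=-C_-(V-I)$. The operator on the left is bounded and coercive, so there is exactly one solution.

The functions $\det M$ and $M(k)M(\bar k)^*$ have no jump, and so equal $1$ and $I$. Hence $M_\pm^*M_\pm=V^{\pm1}$, and the maximum principle gives (3.1).

Cauchy's formula in $\lambda$ reads
$$M=I+kM_1+\frac{k^2}{2\pi i}\int\frac{M_-(V-I)}{\xi^2}\,\frac{d\xi}{\xi-k}.$$
The density lies in $L^1\cap L^\infty$, so the last term is $o(k)$ in mean. The symmetries $M(-k)=\sigma_2M(k)\sigma_2$ and $M(\bar k)^*=M(k)^{-1}$ give the form of $M_1$.

Finally, $M\tilde M^{-1}-I$ is the Cauchy integral of its jump $M_-(V-\tilde V)\tilde M_+^{-1}$. Together with (3.1), this gives the stability bounds. ∎

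### 3.2. The solution of the short pulse equation

**Theorem 3.2.** *The functions $x,u$ of (3.2) and $\theta=\theta_0+\int_0^tu\,dt'$ solve (1.2), and at $t=0$ they parametrize the graph of $u_0$. Moreover $\theta(\pm\infty,t)=0$, and for nonreal $k$ with $|k|\ge t$,*
$$M(y,t,k)=e^{\theta(y,t)J/2}\,m(y,k)+O(t/|k|). \tag{3.3}$$
*The function $\theta$ is the only solution of $\theta_{yt}=\sin\theta$, $\theta(\cdot,0)=\theta_0$, which is weakly continuous in $t$ and locally bounded in $t$ with values in $L^2\cap L^\infty$.*

*Proof.* By Proposition 2.1 and the scattering relation, $M(y,0,k)=e^{\theta_0J/2}m(y,k)$. So (2.2) gives the initial curve.

Choose symmetric, uniformly bounded $r_n\in C_c^\infty(\mathbb R\setminus\{0\})$ with $r_n\to r$ in $L^1(k^{-2}dk)$. For $r_n$ the usual dressing argument applies (compare [2]). The solution $M$ is smooth in $(y,t)$ and analytic at $k=0$ and $k=\infty$. By symmetry, $M(\infty)=e^{\theta_nJ/2}$ with $\theta_n$ real. Liouville's theorem shows that $\Psi=Me^{i\varphi\sigma_3}$ satisfies (2.1). The terms of order $k$ at $k=0$, and the $t$-equation at $k=\infty$, give (1.2) for $(x_n,u_n,\theta_n)$.

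By Proposition 3.1, $(x_n,u_n)\to(x,u)$ uniformly. At $t=0$, the unit vectors $e^{i\theta_n}=\partial_y(x_n+iu_n)$ therefore converge weakly to the unit vector $e^{i\theta_0}$. Hence they converge strongly in $L^2_{\rm loc}$. Since $\partial_t\theta_n=u_n$, we get $e^{i\theta_n}\to e^{i\theta}$ at every time. Thus (1.2) and the $t$-equation in (2.1) pass to the limit.

The transfer matrix of that equation from $0$ to $t$ is $e^{(\theta-\theta_0)J/2}+O(t/|k|)$, which gives (3.3). The remaining statements are proved in Appendix A. ∎

When $\sup|\theta|<\pi/2$, the weak form of (1.1) is $(u_x)_t-\frac12(u^2u_x)_x=u$. In the variables $(y,t)$ this is $(\sin\theta)_t=u\cos\theta$, which holds by (1.2).

### 3.3. A comparison lemma

**Lemma 3.3.** *Let $N$ be a bounded row or matrix function on $\mathbb C\setminus\mathbb R$. Assume that*

* *its vertical limits exist a.e. on $\mathbb R$ and satisfy $N_+=N_-V$;*
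* *$\bar\partial N$ is a measure on $\mathbb C\setminus\mathbb R$ with $\iint|k|^{-2}d|\bar\partial N|<\infty$;*
* *$N=N_0+kN_1+o(k)$ in mean.*

*Put $E=NM^{-1}$. Then*
$$|N_1-N_0M_1|\lesssim\iint|k|^{-2}\,d|\bar\partial N|. \tag{3.4}$$
*If $E\to E_\infty$ along every nonreal ray, then*
$$|E_\infty-N_0|\lesssim\iint|k|^{-1}\,d|\bar\partial N|. \tag{3.5}$$
*If $N$ is analytic near $iR$, where $R>0$, then*
$$|E(iR)-N_0|\lesssim\iint\frac{R\,d|\bar\partial N|}{|k|\,|k-iR|}. \tag{3.6}$$

*Proof.* The function $E$ is bounded, and its two vertical limits agree a.e. on $\mathbb R$. Hence $\bar\partial E=(\bar\partial N)M^{-1}$ as distributions on $\mathbb C\setminus\{0\}$, with no contribution from $\mathbb R$. Also $E=N_0+k(N_1-N_0M_1)+o(k)$ in mean.

Test the identity against $k^{-2}$, $k^{-1}$ and $iR/(k(k-iR))$, each multiplied by radial cutoffs near $0$ and $\infty$. Removing the cutoffs produces $\pm\pi$ times the three differences above. Now apply (3.1). ∎

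## 4. Long-time asymptotics: the region of the corners

Fix $y\in\mathbb R$ and $t>0$. For $s>y$ put
$$\kappa(s)=\sqrt{\frac t{4(s-y)}},\qquad \omega(s,\kappa)=\int_{s'\ne s}\frac{d\mu(s')}{1+\kappa|s-s'|},$$
$$W(s)=\big(1+t(s-y)\big)^{-1/4}+\omega(s,\kappa(s)).$$
For each $s$, $\omega(s,\kappa)\to0$ as $\kappa\to\infty$.

**Proposition 4.1.** *For all $y$ and all $t>0$,*
$$|u(y,t)|\lesssim\int_{(y,\infty)}\frac{W(s)}{\kappa(s)}\,d\mu(s),\qquad \Big|\sin\frac{\theta(y,t)}4\Big|\lesssim\int_{(y,\infty)}W(s)\,d\mu(s). \tag{4.1}$$

For Schwartz data this contains the fast decay for $x>\varepsilon t$ proved in [16]. The proof occupies the rest of the section. It rests on the observation that a wave of frequency $k$ found at $(y,t)$ started from $y+t/(4k^2)$.

### 4.1. The parametrix

Let $D$ be the disc $|z+i|\le\sqrt2$, and let $\Sigma$ be its boundary. This circle surrounds $0$ and crosses $\mathbb R$ at $\pm1$. For $k\neq0$, let $Y(k)>y$ be the unique point with $k\in\kappa(Y(k))\Sigma$. Then $s\le Y(k)$ exactly when $k\in\kappa(s)D$.

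Put $\varphi(k;s)=\varphi(k)-ks$. On $\Sigma$ we have $|z|^2=1-2\operatorname{Im}z$. So for $k=\kappa(s)z$ with $z\in\Sigma$,
$$\operatorname{Im}\varphi(k;s)=-\frac t{4\kappa(s)}\operatorname{Im}\Big(z+\frac1z\Big)=\sqrt{t(s-y)}\ \frac{(\operatorname{Im}z)^2}{|z|^2}. \tag{4.2}$$

Let $\Lambda(s)=\prod_{y_j>s}\cos(\beta_j/2)$, which is bounded below. For $\pm\operatorname{Im}k>0$ define
$$(A,B)(s,k)=\Lambda(s)^{\mp1}\big(m_{11}(s,k),\ e^{-2iks}m_{12}(s,k)\big).$$
With $\nu_j=-\pi^{-1}\ln\cos(\beta_j/2)$, define also
$$\delta_c(k)=\prod_{y_j>y}\Big(\frac{\kappa(y_j)-k}{\kappa(y_j)+k}\Big)^{-i\nu_j}=\exp\Big(\frac k{\pi i}\int_{\mathbb R}\frac{\ln\Lambda(Y(\xi))}{\xi(\xi-k)}\,d\xi\Big).$$
The functions $\delta_c^{\pm1}$ are bounded, and $\delta_{c,+}/\delta_{c,-}=\Lambda(Y(k))^2$ on $\mathbb R$. Along rays in $\pm\operatorname{Im}k>0$, $\delta_c\to\Lambda(y)^{\pm1}$ at infinity.

The parametrix is the row
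$$N(k)=\delta_c(k)\Big(A(Y(k),k),\ e^{2i\varphi(k)}B(Y(k),k)\Big).$$
It is bounded by (4.2). For *every* $s$, the row $(m_{11},e^{2i\varphi(k;s)}m_{12})(s,k)$ has the jump $V$. The scalar factor $\delta_c\Lambda(Y(k))^{\mp1}$ has no jump. Hence $N_+=N_-V$ a.e.

### 4.2. The estimate of $\bar\partial N$

Let $dq=\frac12d\theta_0$ off the corners, with mass $-\tan(\beta_j/2)$ at $y_j$. Then $|dq|\lesssim\mu$, because $\beta_*<\pi$. The factor $\Lambda^{\mp1}$ absorbs the cosines in the jump relation of (2.3), and we obtain
$$d(A,B)(s,k)=\Lambda(s^\pm)^{\mp1}\big(m_{21}(s^\pm,k),\ e^{-2iks}m_{22}(s^\pm,k)\big)\,dq(s). \tag{4.3}$$
Now write
$$\frac{N(k)}{\delta_c(k)}=\big(A,e^{2i\varphi}B\big)(y,k)+\int_{(y,\infty)}\mathbf 1_{\kappa(s)D}(k)\,\big(dA,\ e^{2i\varphi}dB\big)(s,k).$$
Everything here except the indicator function is analytic off $\mathbb R$. Moreover $|\bar\partial\mathbf 1_{\kappa D}|$ is half the arclength measure on $\kappa\Sigma$.

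Since $\Sigma$ crosses $\mathbb R$ transversally, (2.5) and (4.2) give, with $\kappa=\kappa(s)$,
$$\int_\Sigma|m_{21}(s^\pm,\kappa z)|\,|dz|\lesssim\omega(s,\kappa),\qquad \int_\Sigma|e^{2i\varphi(\kappa z;s)}|\,|dz|\lesssim\big(1+t(s-y)\big)^{-1/4}.$$
By Fubini's theorem,
$$\iint|k|^{-n}\,d|\bar\partial N|\lesssim\int_{(y,\infty)}\kappa(s)^{1-n}W(s)\,d\mu(s),\qquad n=1,2. \tag{4.4}$$

### 4.3. The behavior at $k=0$ and $k=\infty$

In this subsection constants may depend on $(y,t)$.

As $k\to0$, we have $Y(k)\asymp|k|^{-2}$, so $\mu((Y(k),\infty))=O(k^4)$. By (4.3) and $A(+\infty,k)=1$, it follows that $A(Y(k),k)=1+O(k^4)$. Likewise $\ln\Lambda(Y(\xi))=O(\xi^4)$. As in Proposition 3.1, this gives $\delta_c=1+k\delta_1+o(k)$ in mean, for some constant $\delta_1$.

By Proposition 2.1(iv), $m_{12}(Y(k),k)=O(k)$. By (4.2), $e^{2i\varphi(k;Y(k))}$ is bounded and tends to $0$ along nonreal rays. Therefore
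$$N=(1+k\delta_1,\,0)+o(k)\ \text{ in mean}.$$
The second entry of $N_1-N_0M_1$ is thus $-iu$. The first estimate in (4.1) follows from (3.4) and (4.4).

As $k\to\infty$, we have $Y(k)\downarrow y$, $k(Y(k)-y)\to0$ and $\varphi(k;Y(k))\to0$. By (2.3),
$$|m(Y(k),k)-m(y,k)|\lesssim|k|(Y(k)-y)+\mu((y,Y(k)])\to0.$$
Hence $N=e_1^Tm(y,k)+o(1)$ along nonreal rays. By (3.3),
$$E_\infty=e_1^Te^{-\theta J/2}=\big(\cos\tfrac\theta2,\ \sin\tfrac\theta2\big).$$
So $|E_\infty-N_0|=2|\sin(\theta/4)|$, and (3.5) with (4.4) gives the second estimate. ∎

## 5. Long-time asymptotics: the oscillation region, proof of Theorem 1.2

Let $y\le-1$ and set
$$k_0=\sqrt{\frac t{4|y|}},\qquad \tau=\frac t{k_0}=2\sqrt{t|y|},\qquad \mathcal E=\frac{\ln(2+|y|^3/t)}\tau .$$
We take $t$ large, so that $\tau$ is large. With $z=k/k_0$, $w=(z-1)/(z+1)$ and $\zeta=2\sqrt\tau\,w$,
$$2\varphi=-\frac\tau2\Big(z+\frac1z\Big)=-\tau-\frac{2\tau w^2}{1-w^2}. \tag{5.1}$$
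The circle $\Sigma$ and its mirror image $\bar\Sigma$ become the cross $\operatorname{Re}w^2=0$.

### 5.1. The conjugate transformation

Define
$$\delta(k)=\exp\Big(2ik\int_{k_0}^\infty\frac{\nu(\xi)\,d\xi}{\xi^2-k^2}\Big).$$
Then $\delta_+=\delta_-/(1+|r|^2)$ for real $|k|>k_0$, and $\delta$ is analytic elsewhere. The functions $\delta^{\pm1}$ are bounded, since $\ln|\delta|$ is a Poisson integral of a bounded function. Also $\delta(-k)=1/\delta(k)$ and $\delta'(0)=i\Delta(k_0)$.

Write $\nu_0=\nu(k_0)$. Then $\delta=(-w)^{-i\nu_0}e^{i\tilde\chi(k)}$, where
$$\tilde\chi(k)=\int_{k_0}^\infty(\nu(\xi)-\nu_0)\Big(\frac1{\xi-k}-\frac1{\xi+k}\Big)d\xi,\qquad\tilde\chi(k_0)=\chi(k_0).$$
Let $k$ lie on the cross with $\operatorname{Re}k\ge0$, and put $d=|k-k_0|\asymp k_0|w|$. There $|\xi\pm k|\gtrsim\xi-k_0+d$. Since $\nu$ is bounded and Lipschitz,
$$|\tilde\chi(k)-\chi(k_0)|\lesssim d\int_0^\infty\frac{\min(1,\sigma)\,d\sigma}{\sigma(\sigma+d)}\lesssim d\ln(2+1/d). \tag{5.2}$$

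### 5.2. Almost analytic extension

We use the $\bar\partial$ extensions of [4, 11], taken to second order. Fix an even cutoff $\eta$, equal to $1$ near $0$ and supported in $[-1,1]$. For $k=k_1+ik_2$ put
$$G[g](k)=\big(g(k_1)+ik_2g'(k_1)\big)\eta(k_2).$$
For each function $g$ used below,
$$|\bar\partial G[g]|\lesssim|k_2|\,h(k_1)\,\mathbf 1_{|k_2|\le1},\qquad G[g]=O(k^2)\ \text{ as }k\to0.$$

Let $U(\alpha)=\left(\begin{smallmatrix}1&\alpha\\0&1\end{smallmatrix}\right)$ and $n=1+|r|^2$. Define
$$L=\begin{cases}U\big(G[\bar r/n]\,e^{-2i\varphi}\big)^T,&0<\arg w<\pi/4,\\ U\big(G[r]\,e^{2i\varphi}\big),&3\pi/4<\arg w<\pi,\\ U\big(-G[\bar r]\,e^{-2i\varphi}\big)^T,&-\pi<\arg w<-3\pi/4,\\ U\big(-G[r/n]\,e^{2i\varphi}\big),&-\pi/4<\arg w<0,\end{cases}$$
and $L=I$ elsewhere. The two triangular factorizations of $V$ show that $\delta^{\sigma_3}L$ has the jump $V$ on $\mathbb R$.

In the four sectors, the exponential has modulus $\exp\big(-2|y||k_2|\,|1-|z|^{-2}|\big)$. On $|z|\le\frac12$ this is at most $e^{-ct|k_2|/|k|^2}$, so that $|k|^{-2}|\bar\partial L|\lesssim h(k_1)/t$.

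In the sectors we also have $|1-|z|^2|\ge2|\operatorname{Im}z|$. For $|z|\ge\frac12$ this implies
$$|1-|z|^{-2}|\gtrsim d_1:=\min\big(1,\big||k_1|/k_0-1\big|\big).$$
Integrating first in $k_2$, we find for the integral over the open sectors
$$\iint\frac{|\bar\partial L|}{|k|^2}\lesssim\frac1t\int_0^{k_0}h\,dk_1+\int_{\mathbb R}\min\big(1,(|y|d_1)^{-2}\big)\frac{h(k_1)\,dk_1}{k_0^2+k_1^2}\lesssim\frac1\tau . \tag{5.3}$$
In the last step we used $1/(k_0|y|)=4/\tau$.

### 5.3. Model Riemann–Hilbert problem

Put
$$\rho=r(k_0)\,(4\tau)^{i\nu_0}e^{2i\chi(k_0)-i\tau},\qquad\text{so that }|\rho|\lesssim\min(1,k_0).$$
Define $L^0(\zeta)$ as $L$ was defined, with $r$ replaced by the constant $\rho$, $G[g]$ by $g$, and $e^{2i\varphi}$ by $e^{-i\zeta^2/2}$. Set
$$K=\delta^{\sigma_3}L\delta^{-\sigma_3},\qquad K^0=(-\zeta)^{-i\nu_0\sigma_3}L^0(-\zeta)^{i\nu_0\sigma_3}.$$

We quote the parabolic cylinder model of [3, 8] in the focusing form of [1], with $\zeta$ replaced by $-\zeta$. There is a matrix $\mathcal P(\zeta)$, analytic off the cross and bounded uniformly for bounded $\rho$, such that $\mathcal PK^0$ has no jump across the cross. For $|\zeta|\ge1$,
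$$\mathcal P=I+\frac1\zeta\begin{pmatrix}0&p\\-\bar p&0\end{pmatrix}+O\Big(\frac{|\rho|}{|\zeta|^2}\Big),\qquad p=\sqrt{\nu_0}\,e^{i(\arg\rho-\pi/4-\arg\Gamma(i\nu_0))}. \tag{5.4}$$
The factor $|\rho|$ in the remainder comes from the Cauchy representation of $\mathcal P$. Its jump is $I+O(|\rho|e^{-|\zeta|^2/2})$ and continues analytically near the rays.

Define
$$P=\mathcal P(2\sqrt\tau\,w)+\sigma_2\mathcal P(2\sqrt\tau/w)\sigma_2-I,\qquad N=PK\delta^{\sigma_3}.$$
Then $N$ is bounded, $N_+=N_-V$ on $\mathbb R$, and $N(-k)=\sigma_2N(k)\sigma_2$. By this symmetry it suffices to estimate the jump of $N$ across the cross for $|w|\le1$.

Write $P=\mathcal P(\zeta)+\tilde P$, so that
$$PK=\mathcal PK^0+\mathcal P(K-K^0)+\tilde PK .$$
The first term has no jump. For $|w|\le1$ we have $\tilde P=O(|\rho|\tau^{-1/2})$, and the jump of $\tilde P$ is $O(|\rho|e^{-2\tau})$.

On the cross, the exponentials in $K$ and $K^0$ are at most $e^{-\tau|w|^2}$. By (5.1) their phases differ by $O(\tau|w|^4)$. Also $|G[g](k)-g(k_0)|\lesssim k_0|w|$. With (5.2), the jump of $N$ is therefore at most a constant times
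$$\Big(k_0|w|\ln\Big(2+\frac1{k_0|w|}\Big)+|\rho|\tau|w|^4+\frac{|\rho|}{\sqrt\tau}\Big)e^{-\tau|w|^2}+|\rho|e^{-2\tau}. \tag{5.5}$$
On the cross, $|k|^{-2}|dk|\asymp k_0^{-1}|dw|$. Thus (5.5) contributes $O\big(\tau^{-1}\ln(2+\sqrt\tau/k_0)\big)$. Since $\tau/k_0^2=8(|y|^3/t)^{1/2}$, we obtain with (5.3)
$$\iint|k|^{-2}\,d|\bar\partial N|\lesssim\mathcal E. \tag{5.6}$$

### 5.4. The solution in the scale $(y,t)$

Near $k=0$ we have $N=P\delta^{\sigma_3}+O(k^2)$. At $z=0$, (5.4) gives
$$P=I+O(|\rho|\tau^{-1/2}),\qquad \frac{dP}{dz}=-\frac{2i\operatorname{Im}p}{\sqrt\tau}\,\sigma_1+O\Big(\frac{|\rho|}\tau\Big).$$
Now (3.4) and (5.6) yield
$$u=\frac2{\sqrt{k_0t}}\operatorname{Im}\big(e^{i\tau}\mathcal A(k_0)\big)+O(\mathcal E),\qquad x-y=\Delta(k_0)+O(\mathcal E), \tag{5.7}$$
where
$$\mathcal A(\kappa)=\sqrt{\nu(\kappa)}\,\exp i\Big\{-\nu(\kappa)\ln\frac{4t}\kappa+\phi(\kappa)-2\kappa\Delta(\kappa)\Big\}.$$

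*For Schwartz data, $\mathcal E$ may be replaced by $t^{-1}\ln t$ in (5.7).* This is immediate if $k_0\le1$. If $k_0\ge1$, we use that $r$ is then a Schwartz function, so $h(\xi)\lesssim(1+|\xi|)^{-2}$. The middle expression in (5.3) becomes $O(1/t)$. Where $\operatorname{Re}z\ge\frac12$, each term of (5.5) gains a factor $k_0^{-2}$, and so does the error $|\rho|/\tau$ above. The remaining part of the cross contributes $O(e^{-c\tau}/k_0)=O(1/t)$.

We also need the angle in this region.

**Lemma 5.1.** *For each $\varepsilon>0$, $\ \sup_{y\le-\varepsilon t}|\sin(\theta(y,t)/2)|\to0$ as $t\to\infty$.*

*Proof.* Here $k_0$ is bounded. Apply (3.6) with $R=t^2$. The region $|k|\le3k_0$, which contains the cross, contributes $O(k_0\mathcal E)$. Outside it, $|\bar\partial N|\lesssim|k_2|e^{-c|y||k_2|}\mathbf 1_{|k_2|\le1}$, which contributes $O\big(|y|^{-2}\ln(2+R/k_0)\big)$. Both bounds tend to $0$ uniformly.

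Since $N_0=I+o(1)$ and $N(iR)=\delta(iR)^{\sigma_3}+o(1)$, we get $M(iR)=\delta(iR)^{\sigma_3}+o(1)$. By (3.3),
$$-\delta(iR)\sin(\theta/2)=m_{21}(y,iR)+o(1).$$
The right side tends to $0$ by (2.5), and $1/\delta$ is bounded. ∎

### 5.5. The solution in the original scale

*Proof of (1.3).* The difference $x-y$ is bounded. On a bounded interval of $x\le-1$, both $u$ and $u_{\rm as}$ are $O(t^{-1/2})$, the former by (4.1). We may therefore assume that $x$ is large and negative, so that $|y|\asymp|x|$.

Since $k_0\mathcal E\lesssim1$, (5.7) gives $|x-y|\lesssim\min(1,1/k_0)$. Expanding $\tau=2\sqrt{t|y|}$ about $x$, we obtain
$$|k_0-\kappa_0|\lesssim\frac{\min(1,\kappa_0)}{|x|},\qquad \tau=\frac t{\kappa_0}+2\kappa_0\Delta(\kappa_0)+O\Big(\kappa_0\mathcal E+\frac1{|x|}\Big).$$

The factor $\sqrt\nu\,e^{-i\arg r+i\arg\Gamma(i\nu)}$ equals $\bar r$ times a smooth function of $|r|^2$. Differentiating
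$$\chi(\kappa)=\int_0^\infty\big(\nu(\kappa+\sigma)-\nu(\kappa)\big)\Big(\frac1\sigma-\frac1{\sigma+2\kappa}\Big)d\sigma$$
gives $\chi'(\kappa)=O(\ln(2+\kappa))$. So $|\mathcal A|+|\mathcal A'|/\ln\tau\lesssim h_*$ between $k_0$ and $\kappa_0$, where $h_*$ is the maximum of $h$ on that interval.

Replacing the leading term of (5.7) by $u_{\rm as}(x,t)$ therefore costs at most a constant times
$$\frac{h_*}{\sqrt{\kappa_0t}}\Big(\kappa_0\mathcal E+\frac{\ln\tau}{|x|}\Big)\lesssim\tau^{-1/2}\mathcal E+h_*\tau^{-3/2}\ln\tau .$$
This is $O(\mathcal E)$, which proves (1.3). For Schwartz data the same computation gives the error $O(t^{-1}\ln t)$ for $x\le-X_0$, with $X_0$ fixed.

*Proof of (a).* Put $\ell=1+\max(0,-y)$ and $\kappa_*(s)=\big(t/(4\ell(1+|s|))\big)^{1/2}$, so that $\kappa_*(s)\le\kappa(s)$. The function $\omega(s,\kappa)/\kappa$ decreases in $\kappa$, so (4.1) gives
$$|u|\lesssim\ell^{1/4}t^{-3/4}+\int\frac{\omega(s,\kappa_*(s))}{\kappa_*(s)}\,d\mu(s). \tag{5.8}$$
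Also $|u_{\rm as}|\lesssim|x|^{1/4}t^{-3/4}$.

For $x\ge-R$ with $R$ fixed, both bounds are $o(t^{-1/2})$ uniformly, by dominated convergence. For $x\le-R$, (1.3) is $O\big(t^{-1/2}R^{-1/2}\ln(2+R^3)\big)$. Now let $R\to\infty$.

*Proof of (b).* Here $\mu$ is the sum of finitely many atoms and a bounded density. Hence
$$\omega(s,\kappa)\lesssim\frac{\ln(2+\kappa)}\kappa+\sum_{y_j\ne s}\frac1{1+\kappa|s-y_j|},$$
and the integral in (5.8) is $O(\ell\,t^{-1}\ln t)$ for $\ell\le t$. Use this bound for $x\ge-t^{1/3}(\ln t)^{-2/3}$, and (1.3) for the remaining $x$.

*Proof of (c).* It remains to treat $y\ge-Y_0$ with $Y_0$ fixed. There $u_{\rm as}=O(1/t)$. Take $N=U(G[r]e^{2i\varphi})$ in the upper half-plane and $N=U(-G[\bar r]e^{-2i\varphi})^T$ in the lower half-plane.

On $|k_2|\le1$, the exponentials are at most $e^{2Y_0}e^{-t|k_2|/(2|k|^2)}$. So $N$ is bounded, $N=I+O(k^2)$, and $\iint|k|^{-2}|\bar\partial N|\lesssim t^{-1}\int h$. By (3.4), $u=O(1/t)$. This completes the proof of Theorem 1.2. ∎

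## 6. Long-time asymptotics: the Painlevé layers, proof of Theorem 1.3

### 6.1. The profile

In the variable $\varrho=2\sqrt\xi$, equation (1.4) is the damped pendulum equation
$$\Theta_{\varrho\varrho}+\varrho^{-1}\Theta_\varrho+\sin\Theta=0.$$
The energy $\frac12\Theta_\varrho^2+1-\cos\Theta$ has derivative $-\Theta_\varrho^2/\varrho$. Hence $|\Theta_\beta|\le|\beta|$ for $|\beta|<\pi$.

If the energy had a positive limit, the motion would approach a nonconstant periodic orbit, and $\int\Theta_\varrho^2\,d\varrho/\varrho$ would diverge. This is impossible, so $\Theta_\beta(\xi)\to0$ as $\xi\to\infty$.

Finally, (1.4) is equivalent to
$$\Theta_\beta(\xi\sigma)=\beta-\int_0^\xi\!\!\int_0^\sigma\sin\Theta_\beta(\xi'\sigma')\,d\sigma'\,d\xi'. \tag{6.1}$$

### 6.2. Convergence

Let $\mathcal S(y,t)$ be the sum in Theorem 1.3. Since $\theta-\theta_0$ is continuous, $\theta$ and $\mathcal S$ have the same jumps in $y$. So $\theta-\mathcal S$ is continuous in $y$, and it vanishes at $y=+\infty$. It therefore suffices to prove uniform convergence modulo $2\pi$.

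Take any sequence $(y^{(n)},t_n)$ with $t_n\to\infty$. After passing to a subsequence, one of two cases occurs.

**Case 1.** *For each $j$, either $y^{(n)}\ge y_j$ eventually, or $t_n(y_j-y^{(n)})\to\infty$.*

Then $\mathcal S\to0$ by dominated convergence. If $y^{(n)}\le-\varepsilon t_n$ along a subsequence, Lemma 5.1 applies. Otherwise $\liminf y^{(n)}/t_n\ge0$, and we use (4.1).

In that situation $\kappa(s)\to\infty$ for each $s$, so the contribution of $\omega$ tends to $0$. In the contribution of $(1+t_n(s-y^{(n)}))^{-1/4}$, the atoms of $\mu$ give $o(1)$ by dominated convergence. The non-atomic part $\mu_c$ gives at most
$$\sup_y\mu_c\big([y,y+t_n^{-1/2}]\big)+\|\mu\|\,t_n^{-1/8}=o(1).$$
Thus $\theta(y^{(n)},t_n)\to0$ modulo $2\pi$.

Case 1 includes the constant sequence $y^{(n)}=y_j$. By continuity in $t$, it follows that $\theta(y_j,t)\to2\pi l_j$ for some integer $l_j$.

**Case 2.** *For some $j$, $y^{(n)}<y_j$ and $t_n(y_j-y^{(n)})\to\xi_0<\infty$.*

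All other terms of $\mathcal S$ tend to $0$, so $\mathcal S\to\Theta_{\beta_j}(\xi_0)$. For $0<\xi\le\xi_0+1$ and $0\le\sigma\le1$, put
$$\vartheta_n(\xi,\sigma)=\theta(y_j-\xi/t_n,\ \sigma t_n)-2\pi l_j .$$
Integrating $\theta_t=u$ and $u_y=\sin\theta$ gives
$$\vartheta_n=f_n-\int_0^\xi\!\!\int_0^\sigma\sin\vartheta_n,$$
where
$$f_n=\theta_0(y_j-\xi/t_n)-\theta_0(y_j)+\theta(y_j,\sigma t_n)-2\pi l_j .$$
The functions $f_n$ are bounded. For each $\sigma>0$ they converge to $\beta_j$, uniformly in $\xi$.

Subtract (6.1) and iterate the resulting Volterra inequality. This gives
$$|\vartheta_n(\xi,1)-\Theta_{\beta_j}(\xi)|\le|f_n(\xi,1)-\beta_j|+C_{\xi_0}\int_0^{\xi_0+1}\!\!\int_0^1|f_n-\beta_j|,$$
and the right side tends to $0$ uniformly in $\xi$. Hence $\theta(y^{(n)},t_n)\to\Theta_{\beta_j}(\xi_0)$ modulo $2\pi$. This proves Theorem 1.3. ∎

### 6.3. Proof of Corollary 1.4

In Case 1, $\mathcal S\to0$. In Case 2, its limit has modulus at most $\beta_*$. Moreover $\theta(y_j-,t)\to\beta_j$ for each $j$. Hence $\sup_y|\theta|\to\beta_*$.

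Now recall that $x_y=\cos\theta$. If $\beta_*<\pi/2$, then $x_y$ is bounded below by a positive constant for large $t$. If $|\beta_j|>\pi/2$, then for every large $t$ we have $x_y<0$ on an interval to the left of $y_j$. The examples are given in Appendix B. ∎

## Appendix A. Completion of the proof of Theorem 3.2

Since $x-y$ is bounded, $\int(1-\cos\theta)\,dy\le C$. The function $\theta-\theta_0$ is Lipschitz in $y$ with constant $t$, and uniformly Lipschitz in $t$. So $\theta(y,t)$ has limits in $2\pi\mathbb Z$ as $y\to\pm\infty$. The convergence is locally uniform in $t$, and the limits are $0$ by continuity. Hence $\theta$ is locally bounded in $t$ with values in $L^2\cap L^\infty$.

For uniqueness we use the Bessel kernel, as in [13]. Let $v=\theta-\tilde\theta$ be the difference of two solutions. Then $v_{yt}=v+F$, where
$$\|F(t)\|_1\le\big(\|\theta\|_2^2+\|\tilde\theta\|_2^2\big)\|v(t)\|_\infty .$$
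The function
$$\tilde v(y,t)=-\int_0^t\!\!\int_0^\infty J_0\big(2\sqrt{(t-t')s}\,\big)F(y+s,t')\,ds\,dt'$$
solves the same equation with zero data. By Young's inequality it lies in $L^6$ for each $t$.

The Fourier transform of $v-\tilde v$ in $y$ satisfies $i\xi\,\partial_t(\cdot)=(\cdot)$ with zero data, so it is supported at $\xi=0$. As $v-\tilde v\in L^2+L^6$, we conclude that $v=\tilde v$. Since $|J_0|\le1$,
$$\|v(t)\|_\infty\le C_T\int_0^t\|v(t')\|_\infty\,dt',\qquad t\le T,$$
and therefore $v=0$. ∎

## Appendix B. Solitonless peaks of every angle

For $0<\beta<\pi$ let
$$\theta_0(y)=-4\operatorname{sgn}(y)\arctan\Big(e^{-|y|}\tan\frac\beta8\Big).$$
This function is odd, decays exponentially, and satisfies $|\theta_0|\le\beta/2<\pi/2$. It therefore defines a graph satisfying the first part of Assumption 1.1, with a single corner, of angle $\beta$.

For $y>0$ we have $\theta_0'=-2\sin(\theta_0/2)$. Substitution in (2.1) shows that there
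$$\Psi^+e_1=\frac{e^{iky}}{1-2ik}\begin{pmatrix}1-2ik\cos(\theta_0/2)\\-2ik\sin(\theta_0/2)\end{pmatrix}.$$
By oddness, $\Psi^-(y)e_2=\sigma_1\Psi^+(-y)e_1$. Taking the determinant at $y=0$ gives
$$a(k)=\frac{(1-2ik\gamma_+)(1-2ik\gamma_-)}{(1-2ik)^2},\qquad \gamma_\pm=\cos\frac\beta4\pm\sin\frac\beta4>0 .$$
Both zeros lie in the lower half-plane, and $a(\infty)=\cos(\beta/2)>0$. So the second part of Assumption 1.1 holds as well.

## References

[1] M. Borghese, R. Jenkins, K. McLaughlin, Long time asymptotic behavior of the focusing nonlinear Schrödinger equation, *Ann. Inst. H. Poincaré C* 35 (2018).

[2] A. Boutet de Monvel, D. Shepelsky, L. Zielinski, The short pulse equation by a Riemann–Hilbert approach, *Lett. Math. Phys.* 107 (2017); arXiv:1608.02249.

[3] P. Deift, X. Zhou, A steepest descent method for oscillatory Riemann–Hilbert problems, *Ann. of Math.* 137 (1993).

[4] M. Dieng, K. McLaughlin, Long-time asymptotics for the NLS equation via dbar methods, arXiv:0805.2807.

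[6] A. S. Fokas, C. R. Menyuk, Integrability and self-similarity in transient stimulated Raman scattering, *J. Nonlinear Sci.* 9 (1999).

[7] N. Hayashi, P. I. Naumkin, Large time asymptotics for the reduced Ostrovsky equation, *Comm. Math. Phys.* 335 (2015).

[8] A. R. Its, Asymptotics of solutions of the nonlinear Schrödinger equation and isomonodromic deformations of systems of linear differential equations, *Soviet Math. Dokl.* 24 (1981).

[9] S. Li, P. D. Miller, On the Maxwell–Bloch system in the sharp-line limit without solitons, *Comm. Pure Appl. Math.* 77 (2024); arXiv:2105.13293.

[10] Y. Liu, D. Pelinovsky, A. Sakovich, Wave breaking in the short-pulse equation, *Dyn. Partial Differ. Equ.* 6 (2009).

[11] K. McLaughlin, P. D. Miller, The $\bar\partial$ steepest descent method and the asymptotic behavior of polynomials orthogonal on the unit circle with fixed and exponentially varying nonanalytic weights, *Int. Math. Res. Pap.* (2006).

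[12] M. Okamoto, Large time asymptotics of solutions to the short-pulse equation, *NoDEA* 24 (2017); arXiv:1612.07869.

[13] D. Pelinovsky, A. Sakovich, Global well-posedness of the short-pulse and sine-Gordon equations in energy space, *Comm. Partial Differential Equations* 35 (2010).

[14] A. Sakovich, S. Sakovich, The short pulse equation is integrable, *J. Phys. Soc. Japan* 74 (2005).

[15] T. Schäfer, C. E. Wayne, Propagation of ultra-short optical pulses in cubic nonlinear media, *Physica D* 196 (2004).

[16] J. Xu, Long-time asymptotics for the short pulse equation, *J. Differential Equations* 265 (2018); arXiv:1608.03057.

[17] Y. Yang, E. Fan, Soliton resolution for the short-pulse equation, *J. Differential Equations* 280 (2021); arXiv:2005.12208.

[18] X. Zhou, The Riemann–Hilbert problem and inverse scattering, *SIAM J. Math. Anal.* 20 (1989).
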